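\documentclass{amsart}
\usepackage{amsmath,amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fA}{\mathfrak A}
\newcommand{\N}{\mathbb N}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\mch}{{\mathrm{mch}}}
\newcommand{\w}{{\mathrm{w}}}
\newcommand{\rf}{{\mathrm{rf}}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Tp}{\mathrm{Tp}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\stack}{\N\times\fA}
\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Multichain logic and the Shelah-Stupp iteration]{Compatibility of
  the Shelah-Stupp iteration with multichain logic: a proof by induction
  on chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kuske proved that the theory of the Shelah-Stupp iteration of a
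  structure, with set quantifiers ranging over finite unions of chains,
  reduces uniformly to the weak monadic theory of that structure. We give
  a short, self-contained proof that needs no automata, no pumping and no
  bounds on witnesses. It shows that every true universal statement can
  be established by induction on the number of chains, and that such an
  induction can be checked in the base structure.
\end{abstract}

\keywords{Tree iteration, weak monadic second order logic, composition
  method}

\maketitle

\section{Introduction}

The Shelah-Stupp iteration $\fA^*$ of a structure $\fA$ is the tree of
finite words over $\fA$, where the children of each node form a copy
of~$\fA$. Shelah and Stupp reduced its monadic second order ($\MSO$)
theory to that of $\fA$ \cite{She75}, which generalizes Rabin's theorem on
the binary tree \cite{Rab69}. Muchnik's theorem, proved by Walukiewicz
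\cite{Wal02}, allows in addition a predicate for the words that end in two
equal letters.

These results do not apply if only a fragment of the $\MSO$-theory of
$\fA$ is available. Kuske and Lohrey \cite{KL06} showed that the
first-order theory of $\fA$ suffices when set quantifiers in $\fA^*$ range
over chains. B\`es \cite{Bes08} and Spelten, Thomas and Winter
\cite{STW11} strengthened this by coding each chain by $\omega$-words.
Kuske \cite{Kus08} treated \emph{multichains}, that is, unions of an
unbounded finite number of chains. His main theorem provides one
computable function that reduces, for every $\fA$, the multichain theory
of $\fA^*$ to the weak monadic theory of~$\fA$. More recently, Blumensath
\cite{Blu26} derived Muchnik's theorem, and variants for other logics,
from an equivalence between tree automata and fixed-point
logics.\footnote{This description is based on the abstract of
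\cite{Blu26}.}

For multichains, the only proof we know of is Kuske's. It rests on a basis
theorem. A chain is replaced by an ultimately periodic one, whose prefix
and period are then shortened by pumping. Another pumping argument moves
the branching points of a multichain close to the root, and an induction
on their depth builds an automaton of bounded size. Each step has to
respect the automata chosen for the outer quantifiers. Finally, formulas
are translated into statements about transition matrices.

The purpose of this paper is to prove the theorem without constructing
witnesses. Cut the tree along a branch that contains one of the $k$ chains
of a multichain. Each subtree hanging off the branch is a copy of the
whole tree and carries only $k-1$ chains. So a sentence
$\forall X\,\psi$ invites a proof by induction on~$k$. If it is true, then
one of finitely many induction hypotheses works, namely ``$X$ has the type
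of some multichain''. The base case $X=\emptyset$ is a sentence of smaller
quantifier depth. The induction step concerns a single branch and the
children of its nodes, which form an $\omega$-sequence of copies of $\fA$.
Such sequences are handled by a classical lemma.

The tools come from the composition method of Feferman and Vaught
\cite{FV59} and Shelah \cite{She75}. Lemma~\ref{L-composition} adapts
Shelah's theorem on generalized sums to multichains, and
Lemma~\ref{L-omega} is his calculation of $\omega$-sums (see
\cite{Tho97}). Both are proved here, so that the only theorem quoted is
Ramsey's, which \cite{Kus08} uses as well. Decomposition along a path is
familiar from chain logic \cite{Tho87}, and induction over a branch with
simpler side trees from the theory of thin trees \cite{BIS13}. Ganzow and
Kaiser \cite{GK10} used types in place of automata for the weak monadic
theory of inductively defined structures. Our contribution is the way
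these ideas are combined in Proposition~\ref{P-induction}, which makes the
basis theorem unnecessary.

\section{Preliminaries}

\subsection{Logics and types}

Signatures are finite and relational, constants are treated as singleton
predicates, and universes are nonempty. ``Almost all'' means all but
finitely many. In each of our logics, set quantifiers range over a family
of \emph{admissible} sets that contains the singletons and is closed under
subsets. Free variables may denote arbitrary sets. In $\MSO^\w$, the
admissible sets are the finite ones. In $\MSO^\mch$, they are the
multichains of a given partial order~$\preceq$. The satisfaction relations
are $\models^\w$ and $\models^\mch$.

Officially, formulas have set variables only. They are built, with truth
constants, Boolean connectives and $\exists$, from the atomic formulas
$X\subseteq Y$, $X=\emptyset$ and $R(X_1,\dots,X_r)$. The last one says
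that $R$ meets $X_1\times\dots\times X_r$. As singletons are definable,
this syntax is effectively equivalent to the usual one, and we use
individual variables freely. Quantifier depth refers to the official
syntax. Substituting $\emptyset$ for a variable does not increase the
depth, since each affected atomic formula becomes a truth constant or a
formula $X=\emptyset$.

Fix a signature. Let $\Tp_{0,\ell}$ be the power set of the set of atomic
formulas in $X_1,\dots,X_\ell$, and let $\Tp_{m+1,\ell}$ be the power set
of $\Tp_{m,\ell+1}$. These sets are finite and computable. An $\ell$-tuple
$\bar X$ of sets in a structure has a \emph{type}
$\tp_m(\bar X)\in\Tp_{m,\ell}$: the type $\tp_0(\bar X)$ consists of the
atomic formulas true of $\bar X$, and
\[
  \tp_{m+1}(\bar X)=\{\tp_m(\bar X,Y)\mid Y\text{ admissible}\}.
\]
Types and formulas are related in the usual way.
\begin{itemize}
\item For $t\in\Tp_{m,\ell}$, one can compute a formula $\chi_t$ of depth
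  at most $m$ that holds exactly for the tuples of type~$t$. It is a
  conjunction of literals if $m=0$, and otherwise
  $\bigwedge_{s\in t}\exists X_{\ell+1}\,\chi_s\land
   \bigwedge_{s\notin t}\neg\exists X_{\ell+1}\,\chi_s$.
\item For $t\in\Tp_{m,\ell}$ and $\varphi(X_1,\dots,X_\ell)$ of depth at
  most $m$, there is a decidable relation $t\models\varphi$ such that
  $\varphi(\bar X)$ holds iff $\tp_m(\bar X)\models\varphi$. Namely,
  $t\models\exists X_{\ell+1}\,\psi$ iff $s\models\psi$ for some
  $s\in t$, and Boolean connectives have their usual meaning. For atomic
  $\varphi$, require $\varphi\in t$ if $m=0$, and otherwise
  $s\models\varphi$ for some $s\in t$.
\end{itemize}

\subsection{The iteration and the stack}\label{SS-iteration}

Let $\fA=(A,(R^\fA)_{R\in\sigma})$ be a structure. Its \emph{(finitary)
Shelah-Stupp iteration} is
$\fA^*=(A^*,\preceq,(\hat R)_{R\in\sigma},\varepsilon)$, where $\preceq$
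is the prefix order and
\[
  \hat R=\{(ua_1,\dots,ua_r)\mid u\in A^*,\ (a_1,\dots,a_r)\in R^\fA\}.
\]
It is convenient to delete the root and work in
$\fA^+=(A^+,\preceq,(\hat R)_{R\in\sigma})$. Every $\MSO^\mch$-sentence
about $\fA^*$ translates effectively, and independently of $\fA$, into one
about~$\fA^+$. To see this, split each quantifier $\exists X$ into the
cases $\varepsilon\in X$ and $\varepsilon\notin X$. The atomic formulas
then become Boolean combinations of atomic formulas about $\fA^+$, because
$\varepsilon$ is the least word and occurs in no relation $\hat R$.

The \emph{stack} $\stack$ has the universe $\N\times A$. Each \emph{row}
$\{n\}\times A$ carries a copy of the relations of $\fA$, and the only
further relation is the preorder given by $(n,a)\le(k,b)$ iff $n\le k$. We
write $p<q$ if $p$ lies in an earlier row than~$q$. The admissible sets of
the stack are the \emph{row-finite} ones, which meet every row in a finite
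set. The satisfaction relation is $\models^\rf$. A set is finite iff it is
contained in a row-finite set that has an upper bound. Hence ``finite''
and ``for almost all'' can be expressed in the stack.

\section{An induction principle for $\MSO^\mch$}

In this section, we reduce the multichain theory of $\fA^+$ to the theory
of the stack.

\textit{All types in this section are $\MSO^\mch$-types in $\fA^+$. None
of the formulas we construct depends on~$\fA$.}

\subsection{Cutting along a branch}

A \emph{branch} is a subset $\alpha=\{(n,a_n)\mid n\in\N\}$ of the stack
with exactly one point in each row. Branches are row-finite, so formulas
can quantify over them. We identify $\alpha$ with the infinite word
$a_0a_1\cdots$. For a point $p=(n,b)$ of the stack, put
\[
  w_p=a_0\cdots a_{n-1}b .
\]
These words are pairwise distinct, and they form the \emph{comb}
of~$\alpha$. For $p\notin\alpha$, the \emph{cone} at $p$ is the set
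$w_pA^+$. A word is either a prefix of $\alpha$ or has a first position at
which it differs from~$\alpha$. Therefore $A^+$ is the disjoint union of
the comb and the cones. The following facts are immediate from the
definitions.
\begin{itemize}
\item[(C1)] The map $v\mapsto w_pv$ is an isomorphism from $\fA^+$ onto
  the cone at~$p$.
\item[(C2)] A tuple in $\hat R$ consists of siblings, so it lies in the
  comb or in a single cone. On the comb, $\hat R$ corresponds to the
  relation $R$ of the stack.
\item[(C3)] Write $p\sqsubseteq q$ if $p=q$, or if $p\in\alpha$ and $p<q$.
  If $y=w_q$ or $y$ lies in the cone at $q$, then $w_p\preceq y$ iff
  $p\sqsubseteq q$. Cones are upward closed.
\end{itemize}
A set $X\subseteq A^+$ is thus described by its \emph{trace} and its
\emph{side parts}
\[
  \tr_\alpha(X)=\{p\mid w_p\in X\},\qquad
  X[p]=\{v\in A^+\mid w_pv\in X\}\quad(p\notin\alpha).
\]
Every choice of a trace and of side parts describes a set. We apply both
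notations to tuples componentwise.

\begin{lemma}\label{L-multichain}
  A set $X\subseteq A^+$ is a multichain iff all its side parts are
  multichains and, for almost all $p\notin\alpha$, we have
  $p\notin\tr_\alpha(X)$ and $X[p]=\emptyset$.
\end{lemma}

\begin{proof}
  The words $w_p$ with $p\notin\alpha$ are pairwise incomparable. So a
  chain meets at most one of the corresponding sets $w_pA^*$, and its side
  parts are chains. This shows that the condition is necessary. If it
  holds, then $X$ consists of prefixes of $\alpha$, finitely many further
  words $w_p$, and finitely many multichains $w_pX[p]$.
\end{proof}

\subsection{Composition}

Given $\alpha$ and a finite set $T$, a \emph{$T$-colouring} is a map
$c\colon(\N\times A)\setminus\alpha\to T$ that is constant outside a finite
set. Formulas refer to $c$ through one set variable for each colour class.
They can also quantify over colourings: take a disjunction over the
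prevailing colour $d\in T$, quantify over the other classes (finite,
pairwise disjoint sets that avoid $\alpha$), and define the class of $d$
as the set of the remaining points outside~$\alpha$.

By Lemma~\ref{L-multichain}, every $\ell$-tuple $\bar X$ of multichains
yields a $\Tp_{m,\ell}$-colouring
\[
  \col^m_\alpha(\bar X)\colon p\mapsto\tp_m(\bar X[p]).
\]
For a subset $Z$ of the stack and a $\Tp_{m,\ell}$-colouring $c$ with
$\ell\ge1$, call the pair $(Z,c)$ \emph{sparse} if
\[
  p\notin Z\quad\text{and}\quad c(p)\models X_\ell=\emptyset
  \qquad\text{for almost all }p\notin\alpha .
\]
This is the finiteness condition of Lemma~\ref{L-multichain} for the last
variable. It can be expressed in the stack, since a condition on $c(p)$ is
a finite disjunction over colours.

\begin{lemma}\label{L-composition}
  From $m$, $\ell$ and a formula $\varphi(X_1,\dots,X_\ell)$ of depth at
  most $m$, one can compute a formula $\varphi^{(m)}(\alpha,\bar Z,c)$
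  such that, for all $\fA$, all branches $\alpha$ and all $\ell$-tuples
  $\bar X$ of multichains,
  \[
    \fA^+\models^\mch\varphi(\bar X)\iff
    \stack\models^\rf\varphi^{(m)}
      \bigl(\alpha,\tr_\alpha(\bar X),\col^m_\alpha(\bar X)\bigr).
  \]
\end{lemma}

\begin{proof}
  We use induction on $\varphi$, for all $m$ and $\ell$ at once. For
  atomic $\varphi$, facts (C1)--(C3) give the following translations.
  \begin{itemize}
  \item $X_i\subseteq X_j$ and $X_i=\emptyset$: the same formula holds for
    $\bar Z$, and $c(p)\models\varphi$ for all $p\notin\alpha$.
  \item $\hat R(X_{i_1},\dots,X_{i_r})$: we have
    $R(Z_{i_1},\dots,Z_{i_r})$, or $c(p)\models\varphi$ for some
    $p\notin\alpha$.
  \item $X_i\preceq X_j$: we have $c(p)\models\varphi$ for some
    $p\notin\alpha$, or there are $p\sqsubseteq q$ with $p\in Z_i$ such
    that $q\in Z_j$ or ($q\notin\alpha$ and
    $c(q)\models X_j\ne\emptyset$).
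  \end{itemize}
  The translation commutes with Boolean connectives. For
  $\varphi=\exists X_{\ell+1}\,\psi$, let $\varphi^{(m)}$ state that there
  are a set $Z'$ and a $\Tp_{m-1,\ell+1}$-colouring $c'$ such that
  \begin{itemize}
  \item[(a)] $c'(p)\in c(p)$ for all $p\notin\alpha$,
  \item[(b)] $(Z',c')$ is sparse, and
  \item[(c)] $\psi^{(m-1)}(\alpha,\bar Z,Z',c')$ holds.
  \end{itemize}
  Suppose that $\psi(\bar X,Y)$ holds for a multichain~$Y$. Take
  $Z'=\tr_\alpha(Y)$ and $c'=\col^{m-1}_\alpha(\bar X,Y)$.
  Lemma~\ref{L-multichain} shows that $Z'$ is row-finite and that (b)
  holds. The definition of types gives (a), and the induction hypothesis
  gives~(c).

  Conversely, let $Z'$ and $c'$ satisfy (a)--(c). By (a), for each
  $p\notin\alpha$ there is a multichain $Y_p$ with
  $\tp_{m-1}(\bar X[p],Y_p)=c'(p)$. Let $Y$ be the set with trace $Z'$ and
  side parts~$Y_p$. It is a multichain by (b) and
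  Lemma~\ref{L-multichain}, and $\col^{m-1}_\alpha(\bar X,Y)=c'$. So (c)
  and the induction hypothesis give $\psi(\bar X,Y)$.
\end{proof}

\subsection{Induction on the number of chains}

Lemma~\ref{L-composition} is not yet a reduction, because we do not know
which types occur as colours. We now guess this set of types and use it as
an induction hypothesis.

\begin{proposition}\label{P-induction}
  From a sentence $\varphi$, one can compute a sentence $\varphi^\circ$
  such that, for all $\fA$,
  \[
    \fA^+\models^\mch\varphi\iff\stack\models^\rf\varphi^\circ .
  \]
\end{proposition}

\begin{proof}
  We use recursion on the quantifier depth. Truth constants and Boolean
  connectives are kept. So let $\varphi=\forall X_1\,\psi$ with $\psi$ of
  depth $m$, and assume that we can translate all sentences of depth at
  most~$m$.

  For $S\subseteq\Tp_{m,1}$, put $\chi_S=\bigvee_{t\in S}\chi_t$. The
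  sentence $\chi_S(\emptyset)$ has depth at most~$m$. Let $\gamma_S$ be
  the conjunction of the following two sentences about the stack.
  \begin{description}
  \item[Base] $\bigl(\chi_S(\emptyset)\bigr)^\circ$.
  \item[Step] $\chi_S^{(m)}(\alpha,Z,c)$ holds for every branch $\alpha$
    and every sparse pair $(Z,c)$ such that $c$ takes its values in~$S$.
  \end{description}
  Fix $\fA$ and let $S_0=\{\tp_m(X)\mid X\subseteq A^+\text{ a
  multichain}\}$.

  \medskip
  \emph{Claim 1. If the stack satisfies $\gamma_S$, then
  $S_0\subseteq S$.}

  Let $X$ be a union of $k$ chains, some of which may be empty. We show
  $\tp_m(X)\in S$ by induction on~$k$. For $k=0$, this is Base. For $k>0$,
  choose a branch $\alpha$ such that the first chain consists of prefixes
  of~$\alpha$. This chain meets no cone, so every side part of $X$ is a
  union of $k-1$ chains. Hence $c=\col^m_\alpha(X)$ takes its values
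  in~$S$. The pair $(\tr_\alpha(X),c)$ is sparse by
  Lemma~\ref{L-multichain}. Now Step and Lemma~\ref{L-composition} give
  $\chi_S(X)$.

  \medskip
  \emph{Claim 2. The stack satisfies $\gamma_{S_0}$.}

  Base holds since $\emptyset$ is a multichain. Let $\alpha$, $Z$ and $c$
  be as in Step. Since $c$ takes its values in $S_0$, there is a set $X$
  with trace $Z$ whose side part at each $p\notin\alpha$ is a multichain
  of type $c(p)$. By sparseness and Lemma~\ref{L-multichain}, $X$ is a
  multichain. So it satisfies $\chi_{S_0}$, and Lemma~\ref{L-composition}
  gives $\chi_{S_0}^{(m)}(\alpha,Z,c)$.

  \medskip
  The sentence $\varphi$ holds iff $t\models\psi$ for all $t\in S_0$. By
  the two claims, we can therefore take
  \[
    \varphi^\circ=\bigvee\{\gamma_S\mid S\subseteq\Tp_{m,1},\
       t\models\psi\text{ for all }t\in S\}.\qedhere
  \]
\end{proof}

\section{The iteration is $(\MSO^\mch,\MSO^\w)$-compatible}

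It remains to pass from the stack to~$\fA$. This step is classical. It
follows from the Feferman-Vaught theorem \cite{FV59} and B\"uchi's theorem
\cite{Buc62}, but Shelah's direct argument \cite{She75} is short enough to
include. It uses Ramsey's theorem \cite{Ram30}: if the pairs $i<j$ of
natural numbers are partitioned into finitely many classes, then some
infinite set has all its pairs in one class.

\textit{Types now refer to the signature of the stack and to
quantification over row-finite sets.}

A \emph{block} consists of the first $n\ge1$ rows of the stack together
with $\ell$ finite subsets of these rows. Blocks are concatenated by
listing their rows one after the other. An infinite concatenation of
blocks is thus the stack with $\ell$ row-finite sets.

\begin{lemma}\label{L-omega}
  From $m$ and $\ell$, one can compute operations $s\cdot t$ and
  $t^\omega$ on $\Tp_{m,\ell}$ such that the following hold for all $\fA$.
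  \begin{enumerate}
  \item If $B$ is a block and $C$ is a block or an infinite concatenation
    of blocks, then $\tp_m(BC)=\tp_m(B)\cdot\tp_m(C)$.
  \item If $B_0,B_1,\dots$ are blocks with $\tp_m(B_i)=t$ for all $i$,
    then $\tp_m(B_0B_1\cdots)=t^\omega$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We use induction on $m$, for all $\ell$ at once. A formula
  $X\subseteq Y$ or $X=\emptyset$ holds in a concatenation iff it holds in
  every factor. For $R\in\sigma$, the formula $R(\bar X)$ holds iff it
  holds in some factor. Finally, $X\le Y$ holds iff it holds in some
  factor, or $X$ is nonempty in one factor and $Y$ in a later one. These
  rules define both operations for $m=0$.

  For $s,t\in\Tp_{m+1,\ell}$, let $\langle t\rangle$ be the closure of
  $t\subseteq\Tp_{m,\ell+1}$ under the product, and put
  \[
    s\cdot t=\{s'\cdot t'\mid s'\in s,\ t'\in t\},\qquad
    t^\omega=\{r\cdot e^\omega\mid r,e\in\langle t\rangle\}.
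  \]
  Choosing a row-finite set in a concatenation means choosing one in each
  factor independently. This proves~(1).

  For (2), let $\tp_{m+1}(B_i)=t$ for all~$i$. The expansions of
  $B_0B_1\cdots$ by one row-finite set are the concatenations
  $B'_0B'_1\cdots$ of expansions of the blocks, and the types
  $\tp_m(B'_i)\in t$ can be prescribed freely. Given such an expansion,
  classify the pairs $i<j$ by $\tp_m(B'_i\cdots B'_{j-1})\in\langle
  t\rangle$. Ramsey's theorem gives $0<i_0<i_1<\cdots$ such that all pairs
  $(i_n,i_{n+1})$ have the same type~$e$. If $r$ is the type of the pair
  $(0,i_0)$, then the expansion has type $r\cdot e^\omega$ by the
  induction hypothesis.

  Conversely, let $r=r_1\cdots r_j$ and $e=e_1\cdots e_k$ with all factors
  in~$t$. Brackets are irrelevant here by (1), since the factors are types
  of blocks. Prescribing the types $r_1,\dots,r_j$, followed by infinitely
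  many repetitions of $e_1,\dots,e_k$, gives an expansion of type
  $r\cdot e^\omega$.
\end{proof}

Kuske's theorem now follows by composing the translations.

\begin{theorem}[Kuske \cite{Kus08}]\label{T-main}
  From a signature $\sigma$ and a sentence $\varphi$ in the language of
  the iteration, one can compute a sentence $\mathrm{red}(\varphi)$ such
  that, for every $\sigma$-structure~$\fA$,
  \[
    \fA^*\models^\mch\varphi\iff\fA\models^\w\mathrm{red}(\varphi).
  \]
\end{theorem}

\begin{proof}
  Section~\ref{SS-iteration} and Proposition~\ref{P-induction} turn
  $\varphi$ into an equivalent sentence $\theta$ about the stack, say of
  depth~$m$. If $t\in\Tp_{m,0}$ is the type of a single row, then the
  stack has type $t^\omega$ by Lemma~\ref{L-omega}. Hence $\theta$ holds
  iff a single row satisfies
  \[
    \bigvee\{\chi_t\mid t\in\Tp_{m,0},\ t^\omega\models\theta\}.
  \]
  A single row is $\fA$ with $\le$ as the full relation, and its
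  admissible sets are the finite ones. So we obtain
  $\mathrm{red}(\varphi)$ from this disjunction by replacing each
  $X\le Y$ with $X\ne\emptyset\land Y\ne\emptyset$.
\end{proof}

A multichain in $\fA^*$ is finite iff each of its nonempty subsets has a
maximal element. Thus, as in \cite{Kus08}, the $\MSO^\w$-theory of $\fA^*$
also reduces uniformly to that of~$\fA$.

Section~4 of \cite{Kus08} also contains a version with regular languages
as parameters, and we recover it from Theorem~\ref{T-main}. For a finite
automaton with letters from $A$, let $T_{q,q'}\subseteq A$ be the set of
letters that lead from state $q$ to state~$q'$. These sets form its
\emph{transition matrix}.

\begin{corollary}
  From a formula $\varphi(X_1,\dots,X_\ell)$ and the state sets, initial
  states and final states of $\ell$ automata, one can compute a formula
  $\varphi'$ with the following property. For every $\fA$ and all
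  transition matrices $T^1,\dots,T^\ell$ over $A$, with accepted languages
  $L_1,\dots,L_\ell$,
  \[
    \fA^*\models^\mch\varphi(L_1,\dots,L_\ell)\iff
    \fA\models^\w\varphi'(T^1,\dots,T^\ell).
  \]
\end{corollary}

\begin{proof}
  Add the sets $T^i_{q,q'}$ to $\fA$ as unary relations. In the iteration
  of this expansion, $x\in L_i$ holds iff the prefixes of $x$ can be
  partitioned into chains $C_q$, one for each state, with the following
  properties: $\varepsilon$ lies in the chain of the initial state, $x$
  lies in that of a final state, and $z\in\hat{T^i_{q,q'}}$ whenever
  $z\in C_{q'}$ has its parent in~$C_q$. Substitute these definitions into
  $\varphi$ and apply Theorem~\ref{T-main}.
\end{proof}

\section{Summary}

The reduction has two steps. Induction on the number of chains leads from
the iteration to the stack (Proposition~\ref{P-induction}), and the
classical calculation of $\omega$-sums leads from the stack to the base
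structure (Lemma~\ref{L-omega}). From the original proof, we keep the
composition of types and one application of Ramsey's theorem. The regular
witnesses, both pumping arguments, the bounds on the number of states and
the translation of quantifiers into transition matrices are not needed.

In return, our argument does not yield Kuske's basis theorem, which is of
independent interest. His separate results on infinitary iterations and on
Muchnik's iteration are not treated here. For the latter, fact (C1) fails,
because Muchnik's predicate marks the letter $b$ in the cone at $(n,b)$.

\end{document}
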